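# Steady-state Brownian approximations of multiclass queueing networks have no universal rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Erlang-C queue, Stein's method shows that the steady-state diffusion approximation is accurate to within a bounded number of customers at every load. We prove that no such result holds for multiclass networks. For every $\kappa\in(0,1)$ we construct a four-station static priority network with batch Poisson arrivals, exponential service times and traffic intensity $1-\varepsilon$. Its stationary queue lengths, multiplied by $\varepsilon$, converge to the stationary distribution of a semimartingale reflecting Brownian motion. Yet the Wasserstein and Kolmogorov errors are at least of order $\varepsilon^\kappa$, and a mean queue length is missed by at least order $\varepsilon^{\kappa-1}$ jobs. The same obstruction applies to every approximation computed from a fixed number of moments of the input. The proof uses the Poisson equation, moment bounds and generator comparison, with a lower bound in place of the usual upper bounds on Stein factors.

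## 1. Introduction

Braverman, Dai and Feng [7] proved that the stationary customer count of the Erlang-C system lies within a bounded Wasserstein distance of its diffusion approximation, whatever the load. They proposed their bounds as a benchmark for higher-dimensional models.

The central such model is the multiclass queueing network, whose diffusion approximation is a semimartingale reflecting Brownian motion (SRBM). At traffic intensity $1-\varepsilon$ its queues are of order $1/\varepsilon$, so the benchmark asks for an error of order $\varepsilon$ after scaling. We show that this cannot be achieved, and that $\varepsilon$ cannot be replaced by any fixed power of $\varepsilon$.

Fix integers $q\ge2$ and $a$, and put $n=a^6$ and $N=a^{24}$. The network has four single-server stations and two routes:

- Route 1: station 3 (low priority), station 1, station 4 (high priority, $a$ consecutive services).
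- Route 2: station 4 (low priority), station 2, station 3 (high priority, $a$ consecutive services).

Priorities are preemptive. Counting each stage as a class, and ranking later stages higher, gives a static buffer priority network.

Batches arrive in a Poisson process of rate $(1-\varepsilon)/N$. Each brings $N$ jobs to each route, and $I_i$ of the route $i$ jobs skip their first stage. For $j=1,\dots,q+1$, with probability $\binom{q+1}{j}/(2^{q+1}-1)$,
$$(I_1,I_2)=(jn,0)\ \text{ if $j$ is odd},\qquad (I_1,I_2)=(0,jn)\ \text{ if $j$ is even}.$$
The $(q+1)$st finite difference of a polynomial of degree at most $q$ vanishes. Hence $(I_1,I_2)$ and $(I_2,I_1)$ have the same joint moments up to order $q$. However,
$$\gamma:=\mathbb P(I_1>0)-\mathbb P(I_2>0)=1/(2^{q+1}-1)>0. \tag{1.1}$$

Let $\nu=\mathbb EI_1/N$. All services at station $i$ are exponential with rate $\mu_i$, where $\mu_1=\mu_2=1$ and $\mu_3=\mu_4=1+a-\nu$. Every station then has traffic intensity $1-\varepsilon$.

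Let $Q_1,Q_2$ be the numbers of jobs at stations 1 and 2, and $Q_3,Q_4$ the numbers of low-priority jobs at stations 3 and 4. Let $Y^*(\infty)$ have the stationary distribution of the heavy-traffic SRBM, whose data are given in Section 2.

**Theorem 1.** *Fix $\kappa\in(0,1)$ and $q\ge2$, and let $a$ be sufficiently large. For all small $\varepsilon$ the network has a unique stationary distribution, and*
$$d_W\big(\varepsilon Q(\infty),Y^*(\infty)\big)\to0\quad\text{as }\varepsilon\downarrow0. \tag{1.2}$$
*Moreover $\mathbb EY^*_1(\infty)=\mathbb EY^*_2(\infty)$, whereas for all small $\varepsilon$*
$$\mathbb EQ_1(\infty)-\mathbb EQ_2(\infty)\ge\varepsilon^{\kappa-1}. \tag{1.3}$$
*In particular, $d_W(\varepsilon Q(\infty),Y^*(\infty))\ge\varepsilon^\kappa/2$.*

The network is fixed as $\varepsilon\downarrow0$; only the batch rate varies. Batch sizes are bounded, the covariance matrix is nonsingular and the reflection matrix is completely-$\mathcal S$. So the slow rate is not due to heavy tails or to an ill-posed limit.

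Informally, the cause is memory. When station 2 idles, station 3 loses high-priority work and floods station 1, which keeps station 1 busy. The mirror image of this situation is equally stable. The first batch of a busy period chooses between the two, with the bias (1.1), and the choice tends to survive until the network empties. The SRBM makes the same choice symmetrically.

We have not optimized the parameters, and we prove no matching upper bound. The proof uses batches shared by the two routes. We do not know whether single Poisson arrivals, or three stations, would suffice.

### 1.1. Related literature

Bounds of the benchmark order were obtained for Erlang-A in [18], for a class of exponentially ergodic chains in [16], for $M/Ph/n+M$ in [5] and for the $M/GI/1+GI$ workload in [19]. Higher-order approximations are developed in [6]. Braverman and Scully [9] seek bounds that depend only on low-order moments of the primitives, and note that Stein factor bounds are open even for the tandem queue. Theorem 2 below limits what such a program can achieve for multiclass networks.

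Process limits for multiclass networks are due to Bramson [4] and Williams [26]. Convergence of stationary distributions was proved in [15] for generalized Jackson networks and in [8, 17, 27] for classes of multiclass networks. These theorems give no rate.

Known negative results are of a different type. A Brownian model may fail to exist [10]. Under serve-the-longest-queue or serve-the-shortest-queue, the limit may not be determined by two moments, or may be a Walsh process [2, 3]. Coupled queues may have a non-semimartingale limit [1]. In our example the SRBM approximation is valid, and what fails is its accuracy.

The network is the Kumar–Seidman/Rybko–Stolyar network [21, 22], with stations 1 and 2 acting as regulators in the spirit of Humes [20]. That strong outward reflection makes a planar process choose an axis is known; see [14] for the case with drift. Our barrier function is of the type used by Varadhan and Williams [24], and our Lyapunov function is of the type used by Dupuis and Williams [11].

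### 1.2. Notation

We write $|\cdot|$ for the maximum norm, and $d_W$ and $d_K$ for the Wasserstein and Kolmogorov distances. Positive constants $C,c$, including exponents in $a^C$, depend only on $q$ and on the order of any moment being bounded. We take $a$ large and then $\varepsilon\le\varepsilon_0(a)$. A term $o(1)$ vanishes as $a\to\infty$, uniformly in such $\varepsilon$. Put
$$e=(0,0,1,1),\quad W_1(x)=x_1+x_3,\quad W_2(x)=x_2+x_4,\quad L=N/\varepsilon,\quad T_*=L^2/N.$$

Section 2 states the remaining results. Section 3 sets out the framework, and Sections 4 and 5 prove the theorems. The lemmas are proved in four appendices.

## 2. Main results

Let $U_3,U_4$ be the numbers of outstanding high-priority services at stations 3 and 4, and let $U=U_3+U_4$. Define
$$Z=(Q_1-U_3,\ Q_2-U_4,\ Q_3+U_3,\ Q_4+U_4),\qquad 
R=\begin{pmatrix}1&a&-1&0\\ a&1&0&-1\\ 0&-a&1&0\\ -a&0&0&1\end{pmatrix}.$$
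A service completion at station $i$ changes $Z$ by $-R_i$, where $R_i$ is the $i$th column of $R$. A batch changes $Z$ by $J=(I_1,I_2,N-I_1,N-I_2)$.

Generate completions by independent Poisson processes $\Pi_i$ of rates $\mu_i$. Let $\Lambda_i$ count the points of $\Pi_i$ that find station $i$ empty. Then
$$Z(t)=Z(0)+X(t)+R\Lambda(t),\qquad X(t)=\sum_{\text{batches in }(0,t]}J-\sum_iR_i\Pi_i(t). \tag{2.1}$$
Here $Z_i\ge-U$, and $\Lambda_i$ increases only when $Z_i\le0$. The Lévy process $X$ has drift $-\varepsilon v$ and covariance $\Gamma_\varepsilon$, where
$$v=\mathbb EJ/N,\qquad \Gamma_\varepsilon=(1-\varepsilon)\,\mathbb E[JJ^{\mathsf T}]/N+\sum_i\mu_iR_iR_i^{\mathsf T}.$$

An SRBM is an orthant-valued solution of (2.1) in which $X$ is a Brownian motion and $\Lambda_i$ is continuous, nondecreasing, and increases only when the $i$th coordinate is zero. The matrix $R$ is completely-$\mathcal S$: for every index set $A$, the principal submatrix $R_A$ maps the restriction of $(1,\,1,\,\tfrac12+a1_{2\in A},\,\tfrac12+a1_{1\in A})$ to a positive vector. By [23], the SRBM therefore exists, is unique in law and is strong Markov.

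The limit $Y^*$ has data $(-v,\Gamma_0,R)$. We write $Y$ for the unscaled diffusion model, with data $(-\varepsilon v,\Gamma_\varepsilon,R)$. Both are invariant under the mirror map that exchanges indices $1\leftrightarrow2$ and $3\leftrightarrow4$.

Let $\bar Q$ belong to the network in which $I_1$ and $I_2$ are exchanged. The two networks have the same routes, priorities, service distributions and batch rate, and the same batch moments up to order $q$.

**Theorem 2.** *In the setting of Theorem 1, for all small $\varepsilon$ and every random vector $A$,*
$$\max\big\{d_W(\varepsilon Q(\infty),A),\ d_W(\varepsilon\bar Q(\infty),A)\big\}\ge\varepsilon^\kappa/2 .$$
*Thus no approximation that uses the batch distribution only through $q$ moments has error $o(\varepsilon^\kappa)$ on both networks.*

**Theorem 3.** *Fix $\kappa\in(0,1)$ and $q\ge2$, and let $a$ be sufficiently large. For all small $\varepsilon$ we have $d_K(\varepsilon Q_1(\infty),\varepsilon\bar Q_1(\infty))\ge\varepsilon^\kappa$. Consequently $\max_{i=1,2}d_K(\varepsilon Q_i(\infty),Y_i^*(\infty))\ge\varepsilon^\kappa/2$.*

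## 3. Outline of the framework

Several statements cover both the network and $Y$. In the Brownian case, read $Z=Q=Y$ and $U=0$. Put $N'=N$ for the network and $N'=0$ for $Y$. Let $\tau$ be the hitting time of the empty state, or the return time when the network starts empty.

### 3.1. The Poisson equation

Take $h(x)=x_1-x_2$, which has mean zero under the stationary law of $Y$, and set
$$f(x)=\mathbb E_x\int_0^\tau h(Y(t))\,dt .$$
This function changes sign under the mirror map, and $f(0)=0$. It solves the Poisson equation in the form
$$f(x)=\mathbb E_x\Big[f(Y(\sigma))+\int_0^\sigma h(Y(t))\,dt\Big]\quad\text{for stopping times }\sigma\le\tau. \tag{3.1}$$

### 3.2. Moment bounds

Let $\ell(z)=\big(W_1,W_2,(1+\frac1a)z_3,(1+\frac1a)z_4\big)$ and $\psi(t)=\big((1+2a(t-1))^+\big)^3$. Set $H(0)=0$. When $\max_i\ell_i(z)>0$, define $H=H(z)$ by
$$\sum_i\psi(\ell_i/H)=1 .$$
This is a smoothed maximum: $\max_i\ell_i\le H\le\max_i\ell_i/(1-\frac1{2a})$.

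Along a path, $H$ means $H(Z(t))$. Note that $|h(Q)|\le H(Q)\le H(Z)$. Let $\tau_r$ be the first time that $H\ge r$. Put $\beta=1-C_0/a$, where $C_0$ is a large constant.

**Lemma 1.** *The following hold for both processes, started from a state with $H=H_0>0$.*

*(a) $H^\beta+\vartheta$ is a supermartingale up to time $\tau$, for a function $\vartheta$ of the state with $0\le\vartheta\le a^8$. For $Y$, $\vartheta=0$.*

*(b) $\mathbb P(\tau\wedge\tau_r>t)\le Ce^{-cNt/r^2}$ for $N'\le r\le12L$. Also $\mathbb P(\tau>t)\le Ce^{CH_0/L-ct/T_*}$.*

*(c) If $H_0\vee N'\le r\le L$ and $p\ge1$, then*
$$\mathbb E(\tau\wedge\tau_r)^p\le C\Big(\frac{H_0+N'}r\Big)^\beta\Big(\frac{r^2}N\Big)^p.$$
*For $r=L$ the same bound holds for $\mathbb E\tau^p$.*

*(d) $\mathbb E\int_0^\tau H\,dt\le CLT_*\big((H_0+N')/L\big)^\beta(1+H_0/L)^2$.*

*(e) In steady state, $\mathbb Ee^{cH/L}\le C$.*

### 3.3. Gradient bounds

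Define
$$\mathcal T(r)=\{x\ge0:\ |x-re|\le r/a^2,\ x_1\vee x_2\ge r/N\},\qquad G^+(r)=\{x\in\mathcal T(r):x_2\le a^{-1/2}x_1\},$$
and let $G^-(r)$ be the mirror image of $G^+(r)$. On $\mathcal T(r)$ we have $H=r(1+O(1/a))$.

We use the levels
$$r_k=r_0M^k,\qquad M=N^5,\qquad r_0=a^{p_0},\qquad 0\le k\le K,$$
where $K$ is the largest integer with $r_K\le L/N$. The exponent $p_0$ is a sufficiently large constant. It affects the $o(1)$ terms, but not the constants in Lemmas 1, 3 and 4.

The next lemma expresses the memory described in Section 1.

**Lemma 2.** *Let $x\in\mathcal T(r)$ and $Nr\le r'\le\min(a^{p_0}r,L/a)$. For the network, assume that $r=N$ and that $x$ is the state just after a batch arrives to the empty system. There are a stopping time $T$ and an event $E\in\mathcal F_T$ with $\mathbb P(E)\ge(1-o(1))r/r'$, on which*
$$T<\tau\wedge\tau_{1.5r'},\qquad Q(T)\in G^+(r')\cup G^-(r').$$
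*If $x\in G^+(r)$, then on $E$ we also have $Q(T)\in G^+(r')$, and $\Lambda_1=0$ and $Q_1>Q_2$ on $[0,T]$. The mirror statement holds for $G^-(r)$.*

Put
$$m_k=\sup_{0<H(x)\le2r_k}\frac{|f(x)|}{H(x)^\beta},\qquad d_k=\inf_{x\in G^+(r_k)}\frac{f(x)}{H(x)^\beta}.$$

**Lemma 3.** *We have $m_K\ge a^{-C}L^{3-\beta}$. For $k\le j\le K$ we have $m_k\ge r_k^{3-\beta}$ and $m_j\le C2^{j-k}m_k$. For $k<K$ we have $d_k\ge(1-o(1))m_k$.*

For a one-dimensional reflected Brownian motion with drift $-\varepsilon$ and a Lipschitz test function, the Poisson solution varies by $O(1/\varepsilon)$ on a bounded neighborhood of the origin. By Lemma 3, our $f$ varies by at least order $\varepsilon^{-2+1/\log a}$ on such a neighborhood.

### 3.4. Comparing generators

Start the network empty and put
$$\Phi(t)=f(Q(t))+\int_0^th(Q(s))\,ds,\qquad u_k=r_k^{-1/10000},\qquad \Delta_k=r_k^2u_k^{883}.$$
If the network and $Y$ had the same generator, $\Phi$ would be a martingale. We bound its drift one level at a time.

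Let $\sigma_0$ be the minimum of $\tau$, $\tau_{1.5r_0}$ and the first time that $Q\in G^+(r_0)\cup G^-(r_0)$.

After $\sigma_k$, inspect the network at the times $\sigma_k+j\Delta_k$. For $k<K$, at the first inspection with $H\ge r_{k+1}$, wait for the least multiple of $\Delta_k$ exceeding $r_{k+1}^2u_{k+1}^{1/2}$. Let $\sigma_{k+1}$ be the minimum of the end of this wait, $\tau_{1.5r_{k+1}}$ and $\tau$. Finally, put $\sigma_{K+1}=\tau$.

Call the state at $\sigma_k$ *regular* if
$$r_k/2\le H\le2r_k,\qquad Q_1\vee Q_2\ge r_ku_k,\qquad U\le r_k^{1/5}.$$

**Lemma 4.** *Let $S_k=m_kr_k^\beta$. On $\{\sigma_k<\tau\}$,*
$$\big|\mathbb E[\Phi(\sigma_{k+1})-\Phi(\sigma_k)\mid\mathcal F_{\sigma_k}]\big|\le
\begin{cases}a^Cu_k^{1/2}S_k&\text{if the state is regular,}\\ CS_k&\text{always, if }k<K,\\ a^CS_k&\text{always, if }k=K.\end{cases}$$
*For $k\ge1$, $\ \mathbb P(\sigma_k<\tau,\ \text{the state is not regular})\le C(N/r_k)^\beta u_k^{1/2}$.*

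## 4. Proof of Theorem 1

By Lemma 1 the empty state is positive recurrent and is reached from every state. Hence the stationary distribution exists and is unique, and
$$\mathbb Eh(Q(\infty))=\mathbb E\Phi(\tau)/\mathbb E\tau,\qquad \mathbb E\tau\le a^CL^{2-\beta}. \tag{4.1}$$

**The start of a busy period.** The first batch puts the network in $G^+(N)$ with probability $p_+=(1+\gamma)/2$, and in $G^-(N)$ with probability $p_-=1-p_+$. Lemma 2 gives
$$\mathbb P\big(Q(\sigma_0)\in G^\pm(r_0)\big)\ge(p_\pm-o(1))N/r_0 .$$
Since $(r_0/N)^{1-\beta}=1+o(1)$, these two events contribute at least $(p_\pm-o(1))N^\beta$ to $\mathbb EH^\beta$ at time $\sigma_0$.

By Lemma 1(a) that expectation is at most $(1+o(1))N^\beta$. So all other outcomes contribute only $o(1)N^\beta$. Lemma 1(b) and Lemma 5(a) below show that $U(\sigma_0)>r_0^{1/5}$ has negligible probability. Therefore
$$\mathbb P(\sigma_0<\tau,\ \text{the state is not regular})=o(1)(N/r_0)^\beta. \tag{4.2}$$

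By Lemma 3, $f\ge(1-o(1))m_0r_0^\beta$ on $G^+(r_0)$, and $|f(Q(\sigma_0))|\le m_0H^\beta$ always. By Lemma 1(c), the integral in $\Phi(\sigma_0)$ has absolute mean at most $Cr_0^{3-\beta}N^{\beta-1}=o(1)m_0N^\beta$. Thus
$$\mathbb E\Phi(\sigma_0)\ge(\gamma-o(1))\,m_0N^\beta .$$

**Summing the errors.** Lemma 1(a) gives $\mathbb P(\sigma_k<\tau)\le C(N/r_k)^\beta$. Lemmas 3 and 4, with (4.2), now yield
$$|\mathbb E\Phi(\tau)-\mathbb E\Phi(\sigma_0)|\le m_0N^\beta\Big(o(1)+a^C\sum_{k\ge0}2^ku_k^{1/2}\Big).$$
For large $a$, consecutive terms of the series have ratio at most $1/2$. Choose $p_0$ so large that $a^Cu_0^{1/2}=o(1)$. Then $\mathbb E\Phi(\tau)\ge\gamma m_0N^\beta/2$.

Lemma 3 gives $m_0\ge a^{-C}2^{-K}L^{3-\beta}$, and $2^K\le L^{1/\log a}$. By (4.1),
$$\mathbb EQ_1(\infty)-\mathbb EQ_2(\infty)\ge a^{-C}L^{1-1/\log a}.$$
If $1/\log a<\kappa$, this proves (1.3) for small $\varepsilon$.

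**Convergence.** We use Williams's invariance principle [25, Theorem 4.1 and Proposition 4.2]. It concerns a sequence of solutions of (2.1), with a completely-$\mathcal S$ matrix, under these hypotheses:

- the orthant and boundary conditions hold up to errors that vanish in probability, uniformly on compact time intervals;
- the initial states converge in law, and the inputs converge to a Brownian motion;
- the inputs minus their convergent drifts are martingales, in the filtrations of the solutions, with second moments bounded along the sequence.

The conclusion is convergence in law to the corresponding SRBM.

Apply this to the stationary processes $\varepsilon Z(t/\varepsilon^2)$. The errors are $\varepsilon U$, which vanish by Lemma 5(a). The initial states are tight by Lemma 1(e). Hence every subsequential limit of $\varepsilon Q(\infty)$ is a stationary law of $Y^*$.

The proof of Lemma 1 also applies with $\Gamma_0$ in place of $\Gamma_\varepsilon$. After rescaling, it shows that $Y^*$ hits the origin in finite mean time from every point. By regeneration, $Y^*$ has at most one stationary law, which is therefore mirror symmetric. Lemma 1(e) gives uniform integrability, and (1.2) follows. The last assertion of the theorem holds because $h$ is 2-Lipschitz. ∎

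**Proof of Theorem 2.** The variable $\bar Q_1(\infty)$ has the law of $Q_2(\infty)$. So (1.3) gives $d_W(\varepsilon Q(\infty),\varepsilon\bar Q(\infty))\ge\varepsilon^\kappa$. Apply the triangle inequality. ∎

## 5. The Kolmogorov metric

**Proof of Theorem 3.** Let $d=d_K(\varepsilon Q_1(\infty),\varepsilon Q_2(\infty))$. Lemma 1(e) gives $\mathbb P(\varepsilon Q_1(\infty)>x)\le Ce^{-cx/N}$. Integrate the difference of the two tails and apply Theorem 1 with $\kappa/2$. For every $x>0$,
$$\varepsilon^{\kappa/2}\le xd+CNe^{-cx/N}.$$
Taking $x=CN\log(1/\varepsilon)$ gives $d\ge\varepsilon^\kappa$ for small $\varepsilon$. Both assertions follow, since $Y^*_1(\infty)$ and $Y^*_2(\infty)$ have the same law. ∎

## Appendix A. Moment bounds

**Proof of Lemma 1.** As a function of $\ell$, $H$ is $C^2$, nondecreasing and homogeneous of degree one. Put $t=\ell/H$ and $D=\sum_jt_j\psi'(t_j)$. Some $\psi(t_j)$ is at least $1/4$, so $D\ge ca$. Implicit differentiation gives
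$$\partial_iH=\frac{\psi'(t_i)}D,\qquad \partial^2_wH=\frac1{DH}\sum_i\psi''(t_i)\,(w_i-t_i\,\partial_wH)^2 .$$
Only the *active* indices, those with $t_i>1-\frac1{2a}$, contribute. Thus $\partial_w^2H\le Ca|w|^2/H$ for every $w$.

If $w\in[1,1+\frac1a]^4$, then $\partial_wH\in[1,1+\frac3a]$, and each active bracket is $O(1/a)$. This applies to $w=\ell(J)/N$. In terms of $z$, we obtain
$$N\le\partial_JH\le2N,\qquad \partial_J^2H\le \frac{CN^2}{aH},\qquad v\cdot\nabla H\ge1. \tag{A.1}$$

*Boundary terms.* Moving along $R_i$ raises $\ell_i$ and raises no other $\ell_j$. When $z_i\le0$, the index $i$ is inactive. This is clear for $i=3,4$. For $i=1$ it holds because $W_1\le z_3$, and $i=2$ is symmetric.

So for nondecreasing functions $g$ of $H$, the boundary terms in Itô's formula are nonpositive. For the network, the generator is
$$\mathcal Gg(z)=\mathcal G_Xg(z)+\sum_{i\text{ idle}}\mu_i\,[g(z)-g(z-R_i)], \tag{A.2}$$
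where $\mathcal G_X$ is the generator of $X$, and the sum is again nonpositive. It remains to bound $\mathcal G_Xg$, which consists of a drift term and second-order terms from batches and services.

(a) The drift term of $H^\beta$ is negative. For large $C_0$, (A.1) gives $\partial_J^2H^\beta\le-N^2H^{\beta-2}/a$. The batch term is therefore at most $-(c/a)NH^{\beta-2}$ for $Y$. For the network, Taylor's formula bounds it by $-(c/a)(N\wedge H)H^{\beta-2}$. The service terms are at most $Ca^3H^{\beta-2}$, provided that $H\ge a^5$ in the network case. This proves (a) for $Y$, and gives $\mathcal GH^\beta\le0$ for the network on $\{H\ge a^5\}$.

On $\{0<H<a^5\}$ we have $\mathcal GH^\beta\le Ca$. Let $\mathcal W\le CaH$ be the total number of services still owed to the jobs present. Let $w_0\le Ca^6$ be an integer that bounds $\mathcal W$ on this set. The function $\mathcal W\wedge w_0$ has drift at most $-1+w_0/N\le-\frac12$ when $0<\mathcal W\le w_0$, and drift zero when $\mathcal W>w_0$. Take $\vartheta=Ca(\mathcal W\wedge w_0)$.

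(b), (e) We have $H(Z(t+s))\ge W_1(X(t+s)-X(t))$. For $s=r^2/N$, the right side exceeds $r$ with probability at least $c$. This proves the first bound in (b).

Let $g=\chi(H/L)$, where $\chi$ is smooth and nondecreasing, equals $1$ on $[0,1]$, and equals $e^{\theta s}$ for $s\ge2$. For a small constant $\theta$, (A.1) gives
$$\mathcal Gg\le\big(-cg+C1_{\{H\le3L\}}\big)/T_* .$$
This implies (e). It also bounds the tail of the hitting time of $\{H\le3L\}$ by $Ce^{\theta H_0/L-ct/T_*}$. From that set, (a) gives $\mathbb P(\tau<\tau_{12L})\ge\frac12$. A geometric number of trials proves the second bound in (b).

(c) Split the path at the hitting times of the dyadic levels $s$ between $H_0\vee N'$ and $r$. By (a) and (b), the piece that starts at level $s$ has $L^p$ norm at most $C((H_0+N')/s)^{\beta/p}s^2/N$. Sum over $s$. For $\tau$, add the piece after $\tau_L$, using (b).

(d) Take $\chi(s)=s^2$ for $s\ge2$. Then $\mathcal Gg\le(C-H/L)/T_*$, so
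$$\mathbb E\int_0^\tau H\,dt\le CL\big(T_*g(Z(0))+\mathbb E\tau\big)\le CLT_*(1+H_0/L)^2.$$
If $H_0\le L$, apply this after $\tau_L$, using (a), and apply (c) before $\tau_L$. ∎

## Appendix B. Miscellaneous lemmas

We use the Komlós–Major–Tusnády coupling in the following form [12, Corollary 7.5.5; 13]. A Poisson process of rate $\lambda$ can be coupled with a Brownian motion of the same drift and variance, so that their distance on $[0,t]$ exceeds $C\log(2+\lambda t)+x$ with probability at most $Ce^{-cx}$. We apply it separately to each $\Pi_i$ and to each batch type.

Let $\Psi(x+X)$ solve the reflection problem with $\Lambda_1\equiv0$ and no constraint on the first coordinate. It is computed by one-dimensional reflection of coordinates 4, 2 and 3, in that order. Hence $\Psi$ is Lipschitz in the supremum norm, with constant $Ca$. Define also
$$\Theta(x)=x_1+x_2+a|W_1(x)-W_2(x)|,\qquad \omega(t)=\sup_{s\le t}\big(|X_1|+|X_2|+|W_1(X)-W_2(X)|\big)(s).$$

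**Lemma 5.** *(a) In the network, $\mathbb P(\sup_{s\le t}U(s)>U(0)+x)\le C(1+t)e^{-cx/a^2}$. The laws of $U(\infty)$ are tight as $\varepsilon\downarrow0$.*

*(b) For both processes, on any time interval, $\operatorname{osc}Z\le Ca(\operatorname{osc}X+\sup U)$.*

*(c) For both processes, as long as $\Lambda_1=0$, $\ |Q-\Psi(Q(0)+X)|\le Ca\sup U$.*

*(d) $\Theta(Y(t))\le C\big(\Theta(Y(0))+a\,\omega(t)\big)$.*

**Proof.** (a) The process $U_3$ is dominated by the reflection of the walk $a\Pi_2-\Pi_3$, which does not depend on $\varepsilon$. The exponential of $1/(2a^2)$ times this walk is a supermartingale. Take a union bound over the points of $\Pi_2$. The process $U_4$ is symmetric.

(b) Write $\delta$ for increments from the start of the interval. At a time of increase of $\Lambda_3$ we have $Z_3=0$. Therefore $\delta\Lambda_3-a\,\delta\Lambda_2\le\operatorname{osc}X_3$ at all times. At a time of increase of $\Lambda_1$ we have $Z_1\le0$. Therefore $\delta\Lambda_1\le\operatorname{osc}X_1+\operatorname{osc}X_3+\sup U$. The mirror bounds hold for $\Lambda_4$ and $\Lambda_2$. Substitute them in (2.1).

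(c) Suppose that $z=x+\lambda\ge-\eta$, where $\lambda$ is nondecreasing from zero and increases only when $z\le0$. Then $\lambda$ is within $\eta$ of the one-dimensional regulator of $x$. Apply this to coordinates 4, 2 and 3.

(d) Put $\omega=\omega(t)$ and $D=W_1(Y)-W_2(Y)$. The increments of $D$ are those of $W_1(X)-W_2(X)+\Lambda_1-\Lambda_2$. Consider an interval on which $D\ge|D(0)|+3\omega$.

Until $Y_3$ first vanishes in this interval, $\Lambda_1$ increases by at most $2\omega$. At each zero of $Y_3$ we have $Y_1=W_1\ge3\omega$. Until the next zero, $Y_1$ falls by at most $2\omega$. So $\Lambda_1$ does not increase again. With the mirror argument, this gives $\sup|D|\le|D(0)|+7\omega$.

Since the last zero of $Y_1$, or since time $0$, the process $\Lambda_1$ has been constant. Over that period $\Lambda_2$ has increased by at most $2\omega+2\sup|D|$. Hence
$$Y_1(t)\le Y_1(0)+2\omega+2a(\omega+\sup|D|).$$
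The same argument bounds $Y_2$. ∎

In polar coordinates $(s_1,s_2)=\varrho(\sin\theta,\cos\theta)$, define
$$V=\varrho^{-1/4}\cos(\pi/3-\theta/2).$$

**Lemma 6.** *On a fixed conical neighborhood of the closed quadrant with its vertex removed,*
$$c\varrho^{-1/4}\le V\le\varrho^{-1/4},\qquad \partial_1^2V+\partial_2^2V\le-c\varrho^{-9/4},\qquad \partial_2V\le-c\varrho^{-5/4}.$$
*Near the $s_1$-axis, also $\partial_1V\le-c\varrho^{-5/4}$.*

**Proof.** For $\theta\in[0,\pi/2]$, the angle $\phi=\pi/3-\theta/2$ lies in $[\pi/12,\pi/3]$. The Laplacian of $V$ equals $-\frac3{16}\varrho^{-9/4}\cos\phi$, and
$$\partial_2V=-\varrho^{-5/4}\big(\tfrac14\cos\theta\cos\phi+\tfrac12\sin\theta\sin\phi\big).$$
On the $s_1$-axis, $\partial_1$ is the radial derivative. Continuity extends the bounds to a neighborhood. ∎

By homogeneity, $V$ remains strictly superharmonic for any covariance matrix close enough to the identity. The formula for $\Gamma_\varepsilon$ shows that
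$$(X_1/a,\ X_2/a)\quad\text{and}\quad\big(W_1(X)/\sqrt N,\ X_2/a\big)\quad\text{have covariance }I+o(1). \tag{B.1}$$

## Appendix C. Gradient bounds

In this appendix, "w.h.p." means with probability at least $1-\exp(-a^c)$.

### C.1. A bound away from $\{x_1=x_2=0\}$

**Lemma 7.** *Let $x,x'\ge0$, with $x_1\vee x_2\ge\rho$ and $|x-x'|\le\rho/2$, where $\rho\le L$. Let $0<t\le\rho^2/(a^4N)$. Suppose that $S\ge\rho^3$ bounds $|f|+\rho^2|h|$ on the part of the orthant within distance $\rho$ of $x$. Then*
$$|f(x)-f(x')|\le CS\Big(a^2|x-x'|/\sqrt t+e^{-c\rho^2/(a^2Nt)}\Big).$$

**Proof.** Assume $x_1\ge\rho$. Until it leaves the ball of radius $\rho$ about $x$, the SRBM is given by $\Psi$. From either starting point, leaving before time $t$ has probability at most $Ce^{-c\rho^2/(a^2Nt)}$.

Apply (3.1) at the minimum of $t$ and the exit time. With a common input, and on the event of no exit, the two integrals differ by at most $Cat|x-x'|$. It remains to compare the laws of $\Psi(x+X)(t)$ and $\Psi(x'+X)(t)$.

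Add a drift to the second input in four stages of length $t/4$, acting in turn on coordinates 4, 2, 3 and 1. In each stage, push that coordinate toward the first path at speed $Ca|x-x'|/t$ until the two meet. By the triangular structure of $\Psi$, they stay together afterwards. So the paths agree at time $t$.

We have $\Gamma_\varepsilon\succeq RR^{\mathsf T}$ and $\|R^{-1}\|\le Ca$. By Girsanov's theorem, the added drift has relative entropy at most $Ca^4|x-x'|^2/t$. Pinsker's inequality completes the proof. ∎

### C.2. Proof of Lemma 2

For later use we also allow $r'=\infty$, when $r=r_K$ and the process is $Y$.

*Step 1: the common noise.* Write $X=\xi e+X^\perp$, with $\xi$ chosen as follows.

For $Y$, let $\xi$ be $W_1(X)$ minus its linear regression on the centered pair $(X_1,X_2)$. Then $\xi$ is independent of $(X_1,X_2)$.

For the network, let $\xi(t)$ be $N$ times the number of batches in $(0,t]$, minus $t$. Then $X^\perp=X^s+X^b$, where
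$$X^s(t)=-\sum_iR_i(\Pi_i(t)-\mu_it),\qquad X^b(t)=-\sum_{j=1,2}R_{j+2}\Big(\sum_{\text{batches}}I_j-\nu t\Big),$$
and $X^s$ is independent of $\xi$.

In both cases $\xi$ has drift $-\varepsilon$, variance rate $N(1+o(1))$ and no downward jumps. The coordinates of $X^\perp$ have variance rates at most $Cn^2$ and drifts $O(\varepsilon\nu)$. Put
$$y=r+\xi,\qquad b(t)=a^{-1/2}\big(r+\sqrt{Nt}\big),\qquad T=\inf\{t:\ y(t)\le b(t)\text{ or }y(t)\ge r'\}.$$

Let $r\le s\le L/4$. Optional stopping for $y$ shows that $y$ reaches $s$ by time $T$ with probability at most $r/s$. Optional stopping for $y^2$ shows that the minimum of $T$ and the hitting time of $s$ has mean at most $Crs/N$. Taking $s=\sqrt{Nt}/4$ gives
$$\mathbb P(T>t)\le Cr/\sqrt{Nt}\quad(t\le T_*),\qquad\text{and also}\qquad r=\mathbb Ey(T)+\varepsilon\mathbb ET. \tag{C.1}$$

If $r'<\infty$, then $T\le\bar t:=ar'^2/N$. If $r'=\infty$, then $T\le\bar t:=a^{0.1}T_*$ w.h.p., and $\mathbb E[\sqrt{NT};T>T_*]\le\varepsilon\mathbb ET\le r$. Integrating the tail in (C.1), we get
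$$\mathbb Eb(T)=O(a^{-1/2}r\log a). \tag{C.2}$$
For finite $r'$ we have $\varepsilon\mathbb ET\le Crr'/L$, and the overshoot is at most $N'$. Hence
$$(1-o(1))\,r/r'\le\mathbb P(y(T)\ge r')\le r/r'. \tag{C.3}$$

*Step 2: stations 3 and 4 stay busy.* W.h.p., $|X^\perp(t)|\le na^{0.1}\sqrt{t+r^2/N}$ for all $t\le\bar t$. While $\Lambda_3=\Lambda_4=0$, we have $\Lambda_j(t)\le\sup_{s\le t}|X_j(s)|$ for $j=1,2$. Therefore
$$|Z(t)-y(t)e|\le r/a^2+a^{-4}\big(r+\sqrt{Nt}\big). \tag{C.4}$$
The right side is $o(1)b(t)$. So $\Lambda_3=\Lambda_4=0$ up to time $T$, and (C.4) holds throughout.

On $\{y(T)\ge r'\}$ this gives $|Z(T)-r'e|\le r'/a^3$. Outside an event of probability $\exp(-a^c)$, it is also true there that $T\ge r'^2/(aN)\ge2r^2$. In the network, $U\le a^4$ on $[0,\bar t]$ w.h.p.

*Step 3: the choice persists.* Suppose $x_2\le a^{-1/2}x_1$, and put $\sqrt{t_0}=a^{-1.2}x_1$. Consider the inequalities
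$$\sup_{s\le t}(|X_1(s)|+|X_2(s)|)\le a^{1.1}\sqrt t,\qquad -\min_{s\le t}X_2(s)\ge a^{0.75}\sqrt t\qquad(t_0\le t\le\bar t). \tag{C.5}$$
The range of $t$ spans $O(\log a)$ dyadic intervals.

For $Y$, by (B.1), the first inequality holds w.h.p. The second fails with probability $O(a^{-1/4}\log a)$. Both are independent of $T$.

In the network, $x_1\ge n$, and $X^s$ is w.h.p. within $a^3$ of a Brownian motion. So $X^s$ satisfies (C.5), with a factor 2 to spare, with probability $1-o(1)$ and independently of $T$. Moreover, $|X^b(t)|\le\sqrt t$ on $[0,\bar t]$ w.h.p., unless a batch arrives before time $N/a$. The probability that such a batch arrives and $y(T)\ge r'$ is at most $2N/(ar')$.

In both cases, then, (C.5) and $y(T)\ge r'$ hold together with probability at least $(1-o(1))r/r'$.

Assume (C.5) and the bounds of Step 2. While $\Lambda_1=0$,
$$Z_1=x_1+X_1+a\Lambda_2,\qquad Z_2=x_2+X_2+\Lambda_2,\qquad \Lambda_2\ge-x_2-\min X_2-\sup U.$$
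Since $x_2\le a^{0.7}\sqrt{t_0}$, it follows that
$$Z_1\ge x_1/2,\quad Z_2\le3a^{-0.1}x_1\quad(t\le t_0);\qquad Z_1\ge a^{1.75}\sqrt t/3,\quad Z_2\le3a^{1.1}\sqrt t\quad(t\ge t_0). \tag{C.6}$$
Thus $\Lambda_1=0$ and $Q_1>Q_2$ up to time $T$. On $\{y(T)\ge r'\}$ we obtain $Q(T)\in G^+(r')$. Let $E$ be the event that $y(T)\ge r'$ and all the conclusions of the lemma hold.

*Step 4: a general start for $Y$.* Let $\varsigma$ be the exit time of $(x_1,x_2)+(X_1,X_2)$ from the open quadrant. With probability $1-o(1)$, we have $\varsigma\le r^2$ and the path stays within $a^{1.2}r$ of the vertex until then.

In that region $V$ is superharmonic, by Lemma 6 and (B.1); the drift is negligible because $\varepsilon r\le1$. So the exit point is within $r/(aN)$ of the vertex with probability at most $Ca^{-1/4}$.

Apply Step 3, or its mirror image, from time $\varsigma$. Now $t_0\le r^2\le T-\varsigma$. The events just used depend only on $(X_1,X_2)$, so they are independent of $T$. ∎

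### C.3. Proof of Lemma 3

*Step 1: the top level.* Put $B=a^2\sqrt{T_*}$. We have $|h|\le\Theta$. By the Hölder and Burkholder–Davis–Gundy inequalities,
$$\mathbb E[\tau\,\omega(\tau)]\le Ca\,\mathbb E\tau^{3/2}+C\varepsilon\nu\,\mathbb E\tau^2.$$
Lemmas 1(c) and 5(d) therefore give
$$|f(x)|\le C\,(H(x)/L)^\beta\,T_*\,(\Theta(x)+B)\qquad\text{for }H(x)\le L. \tag{C.7}$$
When $H(x)\le2r_K$ we have $\Theta(x)\le B$. Hence $m_K\le CBT_*L^{-\beta}$.

For a matching lower bound, let $r=r_K$ and $x\in G^+(r)$. Apply (3.1) at $T\wedge\tau$, with $T$ as in Section C.2 and $r'=\infty$.

W.h.p., $T<\tau$ and $\Theta\le Ca^{0.15}B$ on $[0,T]$, by Lemma 5(d). The exceptional events are negligible by Cauchy–Schwarz, because $\int_0^\tau|h|\,dt$ has second moment at most $a^CL^6$ and $r\ge a^{-C}L$.

By (C.4), w.h.p. $H(Y(T))\le2b(T)\le L$. Since $b(T)\ge a^{-C}L$, we have $(b(T)/L)^\beta\le Cb(T)/L$. Then (C.7) and (C.2) give
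$$\mathbb E|f(Y(T\wedge\tau))|=o(1)(r/L)T_*B .$$

By (C.1) and (C.2), $\mathbb ET=(1-o(1))(r/L)T_*$. By (C.1), there is a small constant $\eta$ such that
$$\int_{\eta T_*}^{\bar t}\mathbb P(T>t)\,dt\ge\tfrac12(r/L)T_* .$$

On the event (C.5), $h(Y(t))\ge0$ up to time $T$. For each $t\in[\eta T_*,\bar t]$, with probability at least $c$, both (C.5) and $-\min_{s\le t}X_2(s)\ge a\sqrt t$ hold. In that case $h(Y(t))\ge a^2\sqrt t/2\ge cB$ if $t\le T$. These events are independent of $T$.

The complement of (C.5) contributes at most $Ca^{-1/4}(\log a)\,a^{0.15}B\,\mathbb ET=o(1)B\,\mathbb ET$ in absolute value. Altogether, $f(x)\ge c(r/L)T_*B$. Since $(r/L)^{1-\beta}=1-o(1)$,
$$d_K\ge cBT_*L^{-\beta}\ge c_1m_K,\qquad d_K\ge r_K^{3-\beta},$$
for a constant $c_1\in(0,\frac12]$.

*Step 2: averaging.* We proceed downward in $k$. Write $r=r_k$, $m=m_{k+1}$ and $g=f/H^\beta$. Assume that $d_{k+1}\ge c_1m$ and $m\ge r_{k+1}^{3-\beta}$.

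Let $T\le\tau\wedge\tau_{2r_{k+1}}$ be a stopping time, and let $E\in\mathcal F_T$. By (3.1) and Lemma 1(a), (c),
$$\big|f(x)-\mathbb E[f(Y(T));E]\big|\le m\Big(H(x)^\beta-\mathbb E\big[H(Y(T))^\beta;E\big]\Big)+o(1)\,mH(x)^\beta. \tag{C.8}$$
For the event of Lemma 2, the bracket on the right is $o(1)H(x)^\beta$. Thus, up to an error $o(1)m$:

- a value of $g$ on $\mathcal T$ at one level is an average of its values on $G^+\cup G^-$ at the higher level;
- a value on $G^+$ is an average of values on $G^+$.

Put $s=N^3r$ and $D=\inf_{G^+(s)}g$. Then
$$D\ge d_{k+1}-o(1)m>0,\qquad d_k\ge D-o(1)m. \tag{C.9}$$

*Step 3: $g$ is nearly constant on $G^+(s)$.* Run Lemma 2 from $x,x'\in G^+(s)$ to level $r_{k+1}$, with the same input $X$. The time $T$ is the same for both. By (C.3), the two events $E$ have an intersection of probability at least $(1-o(1))s/r_{k+1}$.

On this intersection both paths are given by $\Psi$, so their endpoints are within $Cas$ of each other. Apply Lemma 7 with
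$$\rho=r_{k+1}/N,\qquad t=\rho^2/(a^4N),\qquad S=Cmr_{k+1}^\beta.$$
The values of $f$ at the endpoints differ by at most $CS(a^5N^{-1/2}+e^{-ca^2})=o(1)S$. By (C.8), $g=D+o(1)m$ on $G^+(s)$. By antisymmetry, $g=-D+o(1)m$ on $G^-(s)$.

*Step 4: all other points.* We claim that
$$m_k\le D+o(1)m. \tag{C.10}$$
By stopping at $\tau\wedge\tau_{2r}$, it suffices to bound $|g(x)|$ when $H(x)=2r$. The event $\{\tau_{Nr}<\tau\}$ has probability at most $(2/N)^\beta$. By Lemmas 1(b) and 5(d), w.h.p. $\Theta\le Nr/a^4$ up to time $\tau\wedge\tau_{Nr}$.

After $\tau_{Nr}$, wait for a further time $Nr^2/a^{10}$. By Lemma 5(b), $Y$ moves by at most $Nr/a^3$ during the wait, w.h.p. In particular, $Y_3$ stays positive. So at the end of the wait, $Y_1$ is at least the rise of $X_1$ above its minimum over the wait. This rise exceeds $2r$ with probability $1-o(1)$.

Thus, given $\tau_{Nr}<\tau$, with probability $1-o(1)$ the process is then in $\mathcal T(r'')$ for some $r''=(1+o(1))Nr$. There $|g|\le D+o(1)m$, by Steps 2 and 3. Apply (3.1) at the end of the wait, or at $\tau\wedge\tau_{2Nr}$ if that is earlier. This proves (C.10).

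By (C.9) and (C.10),
$$d_k\ge(1-o(1))d_{k+1},\qquad m_k\le(1+o(1))d_k .$$
So the induction hypotheses hold at level $k$. We also obtain $m_{k+1}\le2m_k$ for $k\le K-2$, and $m_K\le Cm_{K-1}$. ∎

## Appendix D. Comparing generators

**Proof of Lemma 4.** Write $r,u,\Delta,S$ for $r_k,u_k,\Delta_k,S_k$. Measure time from $\sigma_k$ in Steps 1–4. Since $p_0$ is large, each factor $a^C$ is less than a small power of $1/u$.

Call an event *rare* if its probability is at most $\exp(-r^c)$. Lemmas 1(d) and 3 give $|f|\le a^CS(1+H/r)^3$ everywhere, and $S\ge r^3$. By Lemma 5(b), $H$ has moments polynomial in $r$ over the time horizons used below. So rare events contribute at most $uS$ to the expectations that follow.

*Step 1: a crude bound.* Let $\sigma\le\sigma_{k+1}$ be a stopping time, and write $H$ for its value at $\sigma$. Then
$$\big|\mathbb E[\Phi(\sigma_{k+1})-\Phi(\sigma)\mid\mathcal F_\sigma]\big|\le C_kS\Big(\frac{H+N}r\Big)^\beta\Big(1+\frac Hr\Big)^2, \tag{D.1}$$
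with $C_k=C$ for $k<K$ and $C_K=a^C$.

For $k<K$, use $|f(Q)|\le m_{k+1}H^\beta$, Lemma 1(a), (c), and $r_{k+1}^{3-\beta}\le m_{k+1}\le Cm_k$. For $k=K$, use Lemma 1(d) for both processes. Taking $\sigma=\sigma_k$ proves the second and third bounds of the lemma.

*Step 2: localization.* Suppose that the state at $\sigma_k$ is regular. Put
$$\rho_0=ru,\qquad \rho_1=ru^{45},\qquad \rho_2=ru^{441},$$
so that $\Delta=\rho_2^2u$. Lemmas 1(b) and 5(a), (b) show that, outside a rare event:

- $\sigma_{k+1}<r^2/u$;
- $U\le r^{1/4}$ and $H\le r/u^2$ up to time $2r^2/u$;
- for $i=0,1,2$, up to that time $Z$ oscillates by at most $\rho_i/1000$ on every interval of length $\rho_i^2u$;
- for $k<K$, $Z$ oscillates by at most $r_{k+1}/100$ during the wait that defines $\sigma_{k+1}$.

Let $\sigma'$ be the first inspection time at which one of these bounds has failed, or $\sigma_{k+1}$ has been reached, or $H<\rho_0$, or $Q_1\vee Q_2<\rho_2$. Outside a rare event, $\sigma'\le\sigma_{k+1}$, and $H\ge\rho_0/2$ on $[0,\sigma']$.

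*Step 3: the set $\{x_1=x_2=0\}$ is avoided.* We claim that
$$\mathbb P\big(Q_1(\sigma')\vee Q_2(\sigma')<\rho_2\big)\le a^Cu^7. \tag{D.2}$$
All processes in this step are stopped at $\sigma'$, or when a bound of Step 2 first fails.

First consider $D=W_1(Z)+|Z_2|$, which starts above $\rho_0/2$. An *attempt* begins when $D$ falls below $\rho_0/40$ and ends when it exceeds $\rho_0/20$. A completed attempt lasts at least $\rho_0^2u$, so there are at most $Cu^{-4}$ attempts.

During an attempt $Z_4>0$, because $H\ge\rho_0/2$. The columns $R_1,R_2,R_3$ displace the pair $(W_1/\sqrt N,\,Z_2/a)$ by
$$(N^{-1/2},1),\qquad(0,1/a),\qquad(0,0),$$
respectively. This pair lies in the neighborhood of Lemma 6 when $D\ge\rho_1$, since $U\ll\rho_1$. So the sum in (A.2) is nonpositive for $V$ evaluated at this pair.

By (B.1) and Taylor's formula, $\mathcal G_XV\le0$ as well. The drift is negligible because $\varepsilon r\le1$, and the third-order terms are negligible because $\rho_1\ge a^C$. Hence $V$ is a supermartingale during an attempt, until $D\le\rho_1$.

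Each attempt therefore reaches $\rho_1$ with probability at most $a^C(\rho_1/\rho_0)^{1/4}=a^Cu^{11}$. Over all attempts, the probability is at most $a^Cu^7$. The same holds for the mirror image of $D$.

Now stop also when $D$ or its mirror image reaches $\rho_1$. Repeat the argument for $D'=|Z_1|+|Z_2|$, with attempts running from $\rho_1/40$ to $\rho_1/20$. There are at most $Cu^{-92}$ attempts, and $Z_3,Z_4>0$ during each.

Evaluate $V$ at $(Z_1/a,Z_2/a)$. The column $R_1$ displaces this pair by $(1/a,1)$. The column $R_2$ displaces it by $(1,1/a)$, and acts only near the $s_1$-axis. By Lemma 6, $V$ is again a supermartingale. Each attempt reaches $3\rho_2$ with probability at most $a^C(\rho_2/\rho_1)^{1/4}=a^Cu^{99}$. This proves (D.2).

By (D.1) and (D.2),
$$\big|\mathbb E[\Phi(\sigma_{k+1})-\Phi(\sigma')]\big|\le a^CS\big(u^\beta+u^7u^{-6}\big)\le a^CSu^{1/2}. \tag{D.3}$$

*Step 4: the error between inspections.* At an inspection before $\sigma'$ we have $Q_1\vee Q_2\ge\rho_2$; say $Q_1\ge\rho_2$. Couple the next increment of $X$ with a Brownian motion of the same drift and covariance, to within $r^{1/4}$ outside a rare event. Let $Y$ start from the current value of $Q$ and be driven by this Brownian motion.

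Outside a rare event, $\Lambda_1$ stays constant for both processes during time $\Delta$. Lemma 5(c) then gives $|Q-Y|\le Car^{1/4}$ on that interval.

By (3.1), the analogue of $\Phi$ for $Y$ has mean increment zero. Apply Lemma 7 at the endpoints, with $\rho=\rho_2/2$, $t=\Delta$ and bound $a^CSu^{-6}$. The conditional mean increment of $\Phi$ is at most
$$a^CSu^{-6}\,r^{1/4}/\sqrt\Delta$$
in absolute value. The difference between the two integrals is at most $Ca\Delta r^{1/4}$, which is smaller.

There are at most $Cu^{-884}$ inspections. Hence
$$|\mathbb E[\Phi(\sigma')-\Phi(\sigma_k)]|\le a^CS\,r^{-3/4}u^{-1332}\le a^CSu .$$
Together with (D.3), this proves the first bound of the lemma.

*Step 5: regularity.* Let $k\ge1$. Outside a rare event, $\sigma_k\le r^3$ and $U\le r^{1/5}$ up to time $r^3$, both measured from the start of the cycle. Also outside a rare event, the inspection that begins the wait occurs with $H\le1.1r$, and $Z$ moves by at most $r/100$ during the wait.

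By Lemma 1(a), the wait begins with probability at most $C(N/r)^\beta$. At its start, either $Q_1\vee Q_2\ge r/10$, or $Z_3\vee Z_4\ge r/2$.

In the first case the state at $\sigma_k$ is regular. In the second, say $Z_4\ge r/2$. Then $\Lambda_4$ is constant during the wait, so
$$Q_2(\sigma_k)\ge X_2(\sigma_k)-\min X_2-\sup U,$$
where the minimum and supremum are over the wait. The wait lasts at least $r^2u^{1/2}$. By the Brownian coupling, the right side is below $ru$ with conditional probability at most $Cu^{3/4}$. This proves the last assertion. ∎
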